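\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Area}{\mathrm{Area}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\title{A short proof of the systolic inequality\\for pinched metrics on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbondandolo, Bramham, Hryniewicz and Salom\~ao showed that a $\delta$-pinched Riemannian two-sphere with $\delta>(4+\sqrt7)/8$ satisfies
\[
\ell_{\min}(g)^2\leq \pi\,\Area(S^2,g)\leq \ell_{\max}(g)^2,
\]
both inequalities being strict unless $g$ is Zoll. Here $\ell_{\min}$ is the least length of a closed geodesic and $\ell_{\max}$ is the greatest length of a simple one. We give a short proof, which works for every $\delta>4/9$. It applies the variation formulas for length and integration by parts to the geodesic chords of the two disks bounded by a simple closed geodesic.
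\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $\ell_{\min}(g)$ denote the least length of a non-constant closed geodesic of a Riemannian metric $g$ on $S^2$. By a theorem of Croke \cite{cro88}, the ratio $\ell_{\min}(g)^2/\Area(S^2,g)$ has an upper bound which does not depend on $g$. The ratio equals $\pi$ for the round metric and, by a result of Weinstein \cite{wei74}, for every {\em Zoll} metric, that is, whenever all geodesics are closed with a common minimal period. Larger values occur, but Babenko and Balacheff conjectured that they do not occur near the round metric, see \cite{bal06}.

Abbondandolo, Bramham, Hryniewicz and Salom\~ao settled this conjecture in \cite{abhs17}. Call $g$ {\em $\delta$-pinched} if its Gaussian curvature $K$ is positive and $\min K/\max K\geq\delta$, and let $\ell_{\max}(g)$ be the greatest length of a simple closed geodesic. They proved the statement below for $\delta>(4+\sqrt7)/8\approx0.83$. Local maximality was later extended to all Zoll contact forms \cite{abhs18,bk21,ab23}. Those results concern neighbourhoods which are not explicit, so they do not recover the theorem for pinched metrics.

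This note gives a shorter proof of that theorem, under a weaker hypothesis.

\begin{thm*}
If the smooth Riemannian metric $g$ on $S^2$ is $\delta$-pinched with $\delta>4/9$, then
\[
\ell_{\min}(g)^2\leq\pi\,\Area(S^2,g)\leq\ell_{\max}(g)^2.
\]
Both inequalities are equalities when $g$ is Zoll, and both are strict when it is not.
\end{thm*}

Beyond the first and second variation of length and Liouville's theorem, the proof uses two classical facts: the existence of one simple closed geodesic, and Klingenberg's estimate of the injectivity radius. They are stated at the beginning of Section \ref{sec:chords}.

\medskip

Here is the idea. A simple closed geodesic $\gamma$ of length $L$ cuts the sphere into two disks. Each geodesic chord of either disk turns out to be determined by its initial point $\gamma(x)$ and by the cosine $c$ of the angle at which it comes back to $\gamma$. Given $(x,c)$, take the chord with data $(x,c)$ in the first disk and the chord with data $(x,-c)$ in the second. Let $\tau_\pm$ be their lengths and $\gamma(x+\xi_\pm)$ their end-points, and set
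\[
F(x,c):=\tau_++\tau_--c\,(\xi_+-\xi_-).
\]
The function $F$ lives on an annulus and has boundary value $L$. At a critical point, the two chords join into a simple closed geodesic of length $F$. Moreover, for a suitable positive density, the mean value of $F$ is
\[
\frac12\left(L+\frac{\pi\,\Area(S^2,g)}{L}\right).
\]
So this number lies between the lengths of two simple closed geodesics. The theorem follows by taking for $\gamma$ first a shortest and then a longest simple closed geodesic.

The plan of finding closed geodesics as extrema of a generating function, whose weighted mean is determined by the area, comes from \cite{abhs17}. So does the Jacobi field computation in Lemma \ref{lem:monotone}. The factor $1/2$ above has a counterpart in \cite[Theorem 3]{abhs18}, and detecting intersections of Lagrangian graphs by a difference of generating functions is standard in symplectic geometry.

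The proof in \cite{abhs17} works with Birkhoff's return map. It extends this map smoothly to the boundary of the annulus, develops its flux, action and Calabi invariant, and estimates return times through a relative Toponogov theorem and perimeter bounds for convex geodesic polygons. None of these steps is needed here, for two reasons. First, the two disks are treated separately and their generating functions are added. Only the boundary {\em values} of these functions matter, and they can be read off directly. Second, the second variation formula shows that every chord has length between $\pi/\sqrt{\max K}$ and $\pi/\sqrt{\min K}$. This one estimate yields the existence, injectivity and monotonicity of chords. It is proved in the appendix.

\section{A class of functions on the annulus}

Fix $L>0$ and consider the open annulus $A:=\R/L\Z\times(-1,1)$, with coordinates $(x,c)$. Integrals over $A$ are taken with respect to $dx\,dc$.

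\subsection{Admissible functions and their volume}

\begin{defn}
A smooth function $W:A\to\R$ is admissible if:
\begin{enumerate}[(i)]
\item its first derivatives $W_x$ and $W_c$ are bounded;
\item $W\to0$ for $c\to1$ and $W\to L$ for $c\to-1$, uniformly in $x$;
\item $1-W_{xc}>0$.
\end{enumerate}
Its volume is the number
\[
\V(W):=\iint_A(W-c\,W_c)(1-W_{xc}).
\]
\end{defn}

By periodicity, the positive function $1-W_{xc}$ has integral $L$ on each circle $\{c=\mathrm{const}\}$. Hence $W_{xc}$ is integrable on $A$, and all the integrals in this section converge absolutely. Integrations by parts are carried out on $\{|c|\leq1-\epsilon\}$, letting $\epsilon\to0$.

\begin{lem}\label{lem:volume}
If $W$ is admissible, then $\V(W)=\iint_A(2W+W_xW_c)-L^2$.
\end{lem}

\begin{proof}
Expand the product which defines $\V(W)$. The term $c\,W_cW_{xc}=\partial_x(c\,W_c^2/2)$ has integral zero. Integrating by parts in $x$ and in $c$, respectively, and using (ii), we get
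\[
-\iint_AW\,W_{xc}=\iint_AW_xW_c,\qquad-\iint_Ac\,W_c=\iint_AW-L^2.\qedhere
\]
\end{proof}

\subsection{The volume and the critical values of a sum}

\begin{prop}\label{prop:mean}
Let $W^+$ and $W^-$ be admissible, and set
\[
F(x,c):=W^+(x,c)+W^-(x,-c),\qquad M:=\frac L2+\frac{\V(W^+)+\V(W^-)}{4L}.
\]
Then either $F\equiv L=M$, or there are numbers $L_1<M<L_2$, each of which is equal to $L$ or to a critical value of $F$.
\end{prop}

\begin{proof}
By (ii), $F$ extends continuously to the closed annulus, with value $L$ on both boundary circles. Set $G(x,c):=W^+(x,c)-W^-(x,-c)$. The function
\[
2-G_{xc}=(1-W^+_{xc})(x,c)+(1-W^-_{xc})(x,-c)
\]
is positive and has integral $4L$. We also have
\[
\tfrac12\,(F_xG_c+F_cG_x)=(W^+_xW^+_c)(x,c)+(W^-_xW^-_c)(x,-c).
\]
Since $F-L$ vanishes on the boundary and $G_x$ is bounded, integration by parts gives
\[
\iint_AF_xG_c=\iint_AF_cG_x=-\iint_A(F-L)\,G_{xc}=-\iint_AF\,G_{xc}.
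\]
Therefore, by Lemma \ref{lem:volume},
\[
4LM=\V(W^+)+\V(W^-)+2L^2=\iint_AF\,(2-G_{xc}).
\]
Thus $M$ is the mean value of $F$ with respect to a positive density. If $F$ is constant, then $F\equiv L=M$. Otherwise $M$ lies strictly between the minimum $L_1$ and the maximum $L_2$ of $F$ on the closed annulus. Each of these is attained on the boundary or at a critical point.
\end{proof}

\section{Geodesic chords on a pinched two-sphere}\label{sec:chords}

From now on $g$ is $\delta$-pinched with $\delta>4/9$. The theorem is invariant under rescaling, so we may assume that
\[
k^2<K\leq1\qquad\mbox{for some number }k>2/3.
\]
Geodesics have unit speed and $d$ denotes the Riemannian distance. Once an orientation is chosen, $v^\perp$ is the rotation of the vector $v$ by $\pi/2$. We use the following two results.

\begin{itemize}
\item (Lusternik and Schnirelmann \cite{ls29}, see also \cite{gra89}.) Every Riemannian two-sphere has a simple closed geodesic.
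\item (Klingenberg \cite{kli59}.) A Riemannian two-sphere with $0<K\leq1$ has injectivity radius at least $\pi$.
\end{itemize}

By the latter, geodesic arcs of length at most $\pi$ are minimising, and two distinct arcs of length less than $\pi$ cannot join the same pair of points. Cutting a geodesic loop in half, we see that it has length at least $2\pi$.

\subsection{Length and regularity of chords}

Let $\gamma:\R/L\Z\to S^2$ be a simple closed geodesic, so that $L\geq2\pi$. The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:comparison}
\begin{enumerate}[(i)]
\item A geodesic arc which is disjoint from $\gamma$ has length at most $\pi/k$.
\item For all $x\in\R$ and $t\in[0,L]$ we have $d(\gamma(x),\gamma(x+t))\geq\min\{t,L-t,\pi\}$.
\end{enumerate}
\end{prop}

Let $D$ be either of the two open disks bounded by $\gamma$, and let $\nu$ be its inner unit normal. For $(x,y)\in\R/L\Z\times(0,\pi)$, let $\alpha=\alpha_{x,y}$ be the geodesic with
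\[
\alpha(0)=\gamma(x),\qquad\dot\alpha(0)=\cos y\ \dot\gamma(x)+\sin y\ \nu(x).
\]
By Proposition \ref{prop:comparison} (i), $\alpha$ first returns to $\gamma$ at some time $\tau\leq\pi/k$. We call $\alpha|_{[0,\tau]}$ a {\em chord} of $D$. It is injective, since $\tau<2\pi$. It is also transverse to $\gamma$ at its end-point, since distinct geodesics are never tangent. Hence there are unique numbers $\xi\in(0,L)$ and $Y\in(0,\pi)$ such that
\begin{equation}\label{exit}
\alpha(\tau)=\gamma(x+\xi),\qquad\dot\alpha(\tau)=\cos Y\ \dot\gamma(x+\xi)-\sin Y\ \nu(x+\xi).
\end{equation}
By transversality and the implicit function theorem, $\tau$, $\xi$ and $Y$ are smooth in $(x,y)$.

\begin{lem}\label{lem:chords}
Every chord satisfies $\pi\leq\tau<3\pi/2$. Moreover, uniformly in $x$,
\[
Y\to0,\quad\tau-\xi\to0\quad\mbox{for }y\to0,\qquad\quad Y\to\pi,\quad\tau+\xi\to L\quad\mbox{for }y\to\pi.
\]
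\end{lem}

\begin{proof}
We know that $\tau\leq\pi/k<3\pi/2$. If $\tau<\pi$, then by Proposition \ref{prop:comparison} (ii) the end-points of the chord are also joined by an arc of $\gamma$ of length less than $\pi$. This is excluded by Klingenberg's estimate.

Since $\tau$ is bounded, for $y$ close to $0$ the vector $\dot\alpha(\tau)$ is uniformly close to $\dot\gamma(x+\tau)$. As $\gamma$ is embedded, $Y\to0$ and $\tau-\xi\to0$ modulo $L$. The latter convergence holds in $\R$, because $\xi\in(0,L)$ and $\tau$ stays in the compact subset $[\pi,3\pi/2]$ of $(0,L)$. For $y$ close to $\pi$ the same argument applies, with $-\dot\gamma(x-\tau)$ in place of $\dot\gamma(x+\tau)$.
\end{proof}

\subsection{Monotonicity of the exit angle}

\begin{lem}\label{lem:monotone}
The derivative $\partial Y/\partial y$ is everywhere positive.
\end{lem}

\begin{proof}
Orient $S^2$ so that $\nu=\dot\gamma^\perp$. The Jacobi field $\partial\alpha_{x,y}/\partial y$ has the form $u\,\dot\alpha^\perp$, where
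\[
u''+K(\alpha)\,u=0,\qquad u(0)=0,\qquad u'(0)=1.
\]
Differentiate the second identity in (\ref{exit}) covariantly with respect to $y$. Since $\alpha$ is a geodesic, the dependence of $\tau$ on $y$ does not contribute, and the left-hand side gives $u'(\tau)\,\dot\alpha(\tau)^\perp$. Since $\dot\gamma$ and $\nu$ are parallel along $\gamma$, the right-hand side gives $-(\partial Y/\partial y)\,\dot\alpha(\tau)^\perp$. Thus $\partial Y/\partial y=-u'(\tau)$.

Let $\theta$ be the continuous argument of $u'+iu$ with $\theta(0)=0$. It solves
\[
\theta'=\cos^2\theta+K(\alpha)\sin^2\theta,
\]
so $0<\theta'\leq1$ and $\theta(\tau)\leq\tau<3\pi/2$. On the other hand, $\theta$ reaches $\pi/2$ no later than at time
\[
\int_0^{\pi/2}\frac{d\theta}{\cos^2\theta+k^2\sin^2\theta}=\frac{\pi}{2k}<\pi\leq\tau.
\]
Hence $\pi/2<\theta(\tau)<3\pi/2$, which means that $u'(\tau)<0$.
\end{proof}

\subsection{The generating function and the area of a disk}

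By Lemmas \ref{lem:chords} and \ref{lem:monotone}, the map
\[
\R/L\Z\times(0,\pi)\to A,\qquad(x,y)\mapsto(x,c):=(x,\cos Y(x,y)),
\]
is a diffeomorphism, under which the ends $y\to0$ and $y\to\pi$ correspond to $c\to1$ and $c\to-1$. We may therefore label chords by $(x,c)$ and regard $y$, $\tau$ and $\xi$ as functions on $A$. The {\em generating function} of $D$ is
\[
W:A\to\R,\qquad W:=\tau-c\,\xi.
\]

\begin{prop}\label{prop:generating}
The function $W$ is admissible and satisfies
\begin{equation}\label{dW}
W_x=c-\cos y,\qquad W_c=-\xi,
\end{equation}
and
\begin{equation}\label{santalo}
\V(W)=\int_0^L\!\!\int_0^\pi\tau\,\sin y\,dy\,dx=2\pi\,\Area(D,g).
\end{equation}
\end{prop}

\begin{proof}
The first variation formula reads $d\tau=c\,(dx+d\xi)-\cos y\,dx$, which is (\ref{dW}). In particular, $W_x$ and $W_c$ are bounded. The boundary values of $W$ are given by Lemma \ref{lem:chords}. By (\ref{dW}) and Lemma \ref{lem:monotone},
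\[
1-W_{xc}=\frac{\partial\cos y}{\partial c}>0.
\]
So $W$ is admissible, and the measure $(1-W_{xc})\,dx\,dc$ equals $\sin y\,dx\,dy$. Since $W-c\,W_c=\tau$, this proves the first identity in (\ref{santalo}).

The second one is Santal\'o's formula \cite{san76}, whose proof we recall. By Proposition \ref{prop:comparison} (i), the map $(x,y,t)\mapsto\dot\alpha_{x,y}(t)$, $0<t<\tau(x,y)$, is a bijection onto the unit tangent bundle of $D$, which has Liouville measure $2\pi\,\Area(D,g)$. The geodesic flow preserves this measure, so the Jacobian of the map does not depend on $t$. At $t=0$ it equals $\sin y$.
\end{proof}

\subsection{Proof of the theorem}

\begin{prop}\label{prop:alternative}
Let $\gamma$ be a simple closed geodesic of length $L$, and set
\[
M:=\frac12\left(L+\frac{\pi\,\Area(S^2,g)}{L}\right).
\]
Then either $g$ is Zoll and $M=L$, or there are simple closed geodesics whose lengths satisfy $L_1<M<L_2$.
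\end{prop}

\begin{proof}
Apply Proposition \ref{prop:mean} to the generating functions $W^\pm$ of the two disks $D_\pm$ bounded by $\gamma$. By (\ref{santalo}), the two definitions of $M$ agree. Denote by $y_\pm,\tau_\pm,\xi_\pm,Y_\pm$ the data of the chord of $D_\pm$ with label $(x,\pm c)$. Then $Y_++Y_-=\pi$ and, by (\ref{dW}),
\[
F=\tau_++\tau_--c\,(\xi_+-\xi_-),\qquad F_x=-\cos y_+-\cos y_-,\qquad F_c=\xi_--\xi_+.
\]
At a critical point of $F$ we thus have $y_++y_-=\pi$ and $\xi_+=\xi_-$. The inner normals of $D_+$ and $D_-$ are opposite, so the two chords leave $\gamma(x)$ with opposite velocities and reach a common end-point with opposite velocities. They are injective and their interiors lie in disjoint disks. Hence their union is a simple closed geodesic, of length $\tau_++\tau_-=F(x,c)$.

It follows that the numbers $L_1$ and $L_2$ in the second case of Proposition \ref{prop:mean} are lengths of simple closed geodesics. In the first case, $F\equiv L=M$ and all points of $A$ are critical, so every chord of $D_+$ lies on a simple closed geodesic of length $L$. By Proposition \ref{prop:comparison} (i), every geodesic other than $\gamma$ crosses $\gamma$ and hence contains a chord of $D_+$. So $g$ is Zoll.
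\end{proof}

\begin{proof}[Proof of the theorem]
The set of lengths of simple closed geodesics is non-empty, and we first check that it is compact (compare \cite{cc92}). It is bounded, because (\ref{santalo}) and $\tau\geq\pi$ give $L\leq\Area(D,g)$. If simple closed geodesics $\gamma_n$ have lengths $L_n\to L$, then $L\geq2\pi$ and a subsequence converges to an $L$-periodic geodesic. The limit inherits the inequality of Proposition \ref{prop:comparison} (ii), so it is a simple closed geodesic of length $L$.

If $g$ is Zoll, then $\ell_{\min}(g)=L=\ell_{\max}(g)$ for any simple closed geodesic $\gamma$, and the second case of Proposition \ref{prop:alternative} cannot occur. So $M=L$, that is, $L^2=\pi\,\Area(S^2,g)$.

If $g$ is not Zoll, the second case occurs for every $\gamma$. When $\gamma$ is shortest among the simple closed geodesics, we get $L\leq L_1<M$, and therefore
\[
\ell_{\min}(g)^2\leq L^2<\pi\,\Area(S^2,g).
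\]
When $\gamma$ is longest, we get $M<L_2\leq L$, and therefore
\[
\pi\,\Area(S^2,g)<L^2=\ell_{\max}(g)^2.\qedhere
\]
\end{proof}

\appendix

\section{Two consequences of the second variation formula}\label{app}

We prove Proposition \ref{prop:comparison} by two known comparison arguments. Part (i) rests on the concavity property of $\sin(k\,d(\cdot,\gamma))$, which is familiar from Alexandrov geometry, see \cite{ab03,pet07}. Part (ii) uses the variation by a parallel field of Synge and Frankel, see \cite{fra61}.

Given a geodesic $\sigma:[0,r]\to S^2$, a number $a$ and a smooth function $f$ on $[0,r]$, let $\ell(t)$ be the length of the curve
\[
\sigma_t(s):=\exp_{\sigma(s)}\Bigl(t\,\Bigl(\frac{as}{r}\,\dot\sigma(s)+f(s)\,\dot\sigma(s)^\perp\Bigr)\Bigr),\qquad s\in[0,r].
\]
The end-points of $\sigma_t$ move along geodesics, so the variation formulas give
\begin{equation}\label{variation}
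\ell(0)=r,\qquad\ell'(0)=a,\qquad\ell''(0)=\int_0^r\bigl(f'^2-K(\sigma)f^2\bigr)\,ds.
\end{equation}
If $\sigma$ leaves $\gamma$ orthogonally, then all the curves $\sigma_t$ start on $\gamma$.

\begin{proof}[Proof of Proposition \ref{prop:comparison} (i)]
Let $p\notin\gamma$ and let $\sigma:[0,r]\to S^2$ be a shortest geodesic from $\gamma$ to $p$. It leaves $\gamma$ orthogonally. For $a=0$ and $f(s)=\cos(\pi s/2r)$ the curves $\sigma_t$ join $\gamma$ to $p$, so
\[
0\leq\ell''(0)<\frac r2\Bigl(\frac{\pi^2}{4r^2}-k^2\Bigr).
\]
Hence $k\,d(\cdot,\gamma)<\pi/2$ on the whole sphere.

Now let $\alpha:[0,T]\to S^2\setminus\gamma$ be a geodesic. The continuous function
\[
t\mapsto\frac{\sin\bigl(k\,d(\alpha(t),\gamma)\bigr)}{\sin(\pi t/T)}
\]
is positive on $(0,T)$ and tends to $+\infty$ at both ends. So it attains a minimum $m>0$ at some $t_0$. Take $\sigma$ as above with $p=\alpha(t_0)$, and write $\dot\alpha(t_0)=a\,\dot\sigma(r)+b\,\dot\sigma(r)^\perp$, where $a^2+b^2=1$. With this $a$ and with $f(s)=b\cos(ks)/\cos(kr)$, the curve $\sigma_t$ joins $\gamma$ to $\alpha(t_0+t)$, and (\ref{variation}) gives
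\[
\ell''(0)\leq\frac{k^2b^2}{\cos^2(kr)}\int_0^r\bigl(\sin^2(ks)-\cos^2(ks)\bigr)\,ds=-k\,b^2\tan(kr).
\]
The function $h(t):=\sin(k\,\ell(t))$ therefore satisfies
\[
h''(0)=k\cos(kr)\,\ell''(0)-k^2a^2\sin(kr)\leq-k^2h(0).
\]
For $t$ near $0$ we have $d(\alpha(t_0+t),\gamma)\leq\ell(t)<\pi/2k$, and hence $h(t)\geq m\sin(\pi(t_0+t)/T)$, with equality at $t=0$. This implies
\[
h''(0)\geq-(\pi/T)^2\,h(0).
\]
Since $h(0)>0$, the last two estimates give $T\leq\pi/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison} (ii)]
Arcs of $\gamma$ of length at most $\pi$ are minimising, which settles the cases $t\leq\pi$ and $t\geq L-\pi$. It remains to show that the minimum $r$ of the function $d(\gamma(x),\gamma(x+t))$ on the compact set $\R/L\Z\times[\pi,L-\pi]$ is at least $\pi$. Note that $r>0$, because $\gamma$ is simple.

Suppose that $r<\pi$. The function equals $\pi$ for $t=\pi$ and for $t=L-\pi$, so the minimum is attained at an interior point $(x,t)$. Let $\sigma$ be a minimising geodesic from $\gamma(x)$ to $\gamma(x+t)$. No small displacement of its end-points along $\gamma$ can shorten it, so it is orthogonal to $\gamma$ at both ends. For $a=0$ and $f\equiv1$, both end-points of the varied curves then move along $\gamma$, while (\ref{variation}) gives
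\[
\ell'(0)=0,\qquad\ell''(0)=-\int_0^rK(\sigma)\,ds<0.
\]
This contradicts the minimality of $r$.
\end{proof}

\end{document}
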